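# Equivariant formal groups and the Balmer spectrum via torsion points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an abelian compact Lie group $A$, Hausmann and Meier proved that equivariant complex bordism identifies the space of points of the moduli stack of $A$-equivariant formal groups with the Balmer spectrum of compact $A$-spectra. We give a short proof. The specializations on the stack are found by counting zeros of the $p$-series, and compactness of the constructible topology turns this count into the homeomorphism.

**Contents.** 1. Introduction. 2. Equivariant formal groups. 3. Points of the moduli stack and invariant prime ideals. 4. Inclusions between prime ideals. 5. Comparison with $A$-spectra.

## 1 Introduction

How much must one know about equivariant Lazard rings to see that they govern the thick ideals of equivariant spectra?

Without a group action, the theorems of Quillen [Qui69] and Hopkins–Smith [HS98] identify the Balmer spectrum of finite spectra with the space of points of the moduli stack of formal groups. For an abelian compact Lie group $A$, Cole, Greenlees and Kriz [CGK00] introduced $A$-equivariant formal group laws and their classifying ring $L_A$. Hausmann [Hau22] identified $L_A$ with the coefficients of tom Dieck's bordism spectrum $MU_A$. On the topological side, the Balmer spectrum of the category $\mathrm{Sp}_A^c$ of compact $A$-spectra was determined in [BS17, BHN+19, BGH20]. The two lines of work meet in the following result.

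**Theorem 1.1** (Hausmann–Meier [HM25]). *For every abelian compact Lie group $A$, the support of $MU_A$-homology induces a homeomorphism $|\mathcal M^A_{FG}|\to \operatorname{Spec}(\mathrm{Sp}_A^c)$, where $\mathcal M^A_{FG}$ is the moduli stack of $A$-equivariant formal groups.*

We show that the homeomorphism needs little more about $L_A$ than the functor it represents. The reason is that a point of the stack is determined by the vanishing of Euler classes and of the ordinary classes $v_n$, and each of these vanishing conditions has an evident counterpart among compact $A$-spectra. By compactness, it then suffices to compare specializations. These are controlled by the torsion points of a formal group whose height jumps.

### 1.1 Heights, prime ideals and statement of results

We work integrally. A *height* is a function $h\colon\{\text{primes}\}\to\mathbb N\cup\{\infty\}$ which is non-zero for at most one prime. A formal group over a field has height $h$ if, for each prime $\ell$, its $\ell$-series vanishes at the origin to order exactly $\ell^{h_\ell}$. Thus $h=0$ in characteristic zero, and $h_p$ is the usual height in characteristic $p$. We write $K(h)$ for the corresponding Morava $K$-theory, meaning $H\mathbb Q$ if $h=0$ and $H\mathbb F_p$ if $h_p=\infty$.

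A *type* is a pair $(B,h)$ of a closed subgroup $B\subseteq A$ and a height. We write $(B,h)\preceq(B',h')$ if

$$B'\subseteq B\qquad\text{and}\qquad h'_\ell\ \ge\ h_\ell+\operatorname{rk}_\ell\pi_0(B/B')\quad\text{for all primes }\ell .$$

Each type determines a prime ideal $I_{B,h}\subseteq L_A$, recalled in Section 2, and a Balmer prime

$$P_{B,h}=\{X\in \mathrm{Sp}_A^c\mid K(h)_*\Phi^BX=0\}.$$

We prove Theorem 1.1 in the following precise form, all parts of which are due to Hausmann and Meier.

**Theorem 1.2.**

1. *The $I_{B,h}$ are pairwise distinct and are exactly the invariant primes of $L_A$. The map $\operatorname{Spec}^{\mathrm{inv}}(L_A)\to|\mathcal M^A_{FG}|$ is a homeomorphism (Proposition 3.2).*
2. *We have $I_{B,h}\subseteq I_{B',h'}$ if and only if $(B,h)\preceq(B',h')$ (Theorem 4.1).*
3. *The rule $I_{B,h}\mapsto P_{B,h}$ is a homeomorphism $\operatorname{Spec}^{\mathrm{inv}}(L_A)\to\operatorname{Spec}(\mathrm{Sp}_A^c)$ (Theorem 5.2).*
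4. *For compact $X$, we have $(MU_A)_{I_{B,h}}\wedge X\neq0$ if and only if $K(h)_*\Phi^BX\ne0$. The support of the Mackey functor $(\underline{MU}_A)_*X$ is therefore a universal support theory, and it induces the map in (3) (Theorem 5.3).*

### 1.2 Relation to earlier work

The proof in [HM25] has three main steps.

- The inclusions are obtained from explicit generators of ideals, using the regularity of Euler classes and the freeness of $L_A$ over the Lazard ring. Further inclusions are excluded by constructing equivariant lifts $\mathbf v_n$ of the $v_n$.
- The Zariski topology is computed by proving that height functions are locally constant on the space of subgroups and by realizing all admissible locally constant functions. The answer is matched with the topology computed in [BGH20].
- The support is identified by an induction over subgroups, using the heights of geometric fixed points of localizations of $MU_A$.

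Section 4 replaces the first step by two counts of zeros. Section 5.1 replaces the second by an argument that describes neither topology. The third then becomes a consequence of flatness. Equivariant bordism is not used before Section 5.2.

Like [HM25], we take the topological side from [BGH20], although we need only the list of Balmer primes and their inclusions. We do not recover two further results of [HM25], namely the generators of invariant ideals and the new proof of the chromatic Smith theorem. The papers [BC25, BHLM26] on equivariant periodicity quote Theorem 1.1 from [HM25], and we know of no other proof of it.

Several of our tools have earlier sources. The splitting in Section 2 is found in the work of Greenlees [Gre01] and Strickland [Str11]. The construction in Section 4.1 is a variant of Strickland's pushouts and deformations of equivariant formal groups. Torsion points of deformations also underlie the blue-shift computation of [BHN+19], which builds on [HKR00]. The divisibility in Section 4.2 is that of Drinfeld's level structures [Dri74], and a universal case of it defines $\mathbf v_n$ in [HM25, Definition 5.21]. Recovering a spectral space from its constructible topology and specialization order goes back to Hochster [Hoc69]. This viewpoint is applied to equivariant Balmer spectra in [BBG23].

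## 2 Equivariant formal groups

This section fixes notation and recalls the elementary theory from [CGK00] and [Hau22, Section 2]. We write $A^*$ for the character group of $A$, and $B^\perp$ for the kernel of the surjection $A^*\to B^*$.

### 2.1 Basic definitions

A formal $k$-scheme is a countable filtered colimit of affine $k$-schemes along closed immersions, taken in ind-schemes. An *$A$-equivariant formal group* over $k$ is a commutative group $\mathbb G=\operatorname{Spf}R$ in formal $k$-schemes, together with a homomorphism $\varphi\colon A^*\to\mathbb G(k)$, subject to two conditions:

- finite products of the ideals of the points $\varphi(V)$ define the topology of $R$;
- after a faithfully flat extension of $k$, the ideal of the zero section is generated by a non-zero divisor $y$.

Such a $y$ is called a *coordinate*. The ring $L_A$ represents isomorphism classes of triples $(\mathbb G,\varphi,y)$ [CGK00, Section 14]. The completion $\widehat{\mathbb G}=\operatorname{Spf}k[[y]]$ at zero is an ordinary formal group, so $L_A$ is an algebra over the Lazard ring $L$.

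For $a\in\mathbb G(k)$, the translate $y_a=y(-\,-a)$ is a non-zero divisor generating the ideal of $a$, so that $R/y_a=k$. The *Euler class* of $V\in A^*$ is $e_V=y(\varphi(V))\in k$. It vanishes exactly when $\varphi(V)=0$.

Choose a sequence $V_1,V_2,\dots$ in which every character occurs infinitely often. Each $u\in R$ has a unique expansion

$$u=\sum_{i\ge0}a_i\,y_{\varphi(V_1)}\cdots y_{\varphi(V_i)},\qquad a_i\in k,$$

and $u$ is a unit if and only if all its values $u_V=u(\varphi(V))$ are units [Hau22, Section 2.2]. Each $u_V$ is a finite linear combination of the $a_i$, with products of Euler classes as coefficients, in which $a_0$ has coefficient $1$.

Any second coordinate is $uy$ for a unique unit $u$. Hence equivariant formal groups with two coordinates are represented by

$$\Gamma=L_A[a_0,a_1,\dots][u_V^{-1}\mid V\in A^*].$$

The two coordinates give maps $\eta_L,\eta_R\colon L_A\to\Gamma$, where $\eta_L$ is the evident one. An involution of $\Gamma$ exchanges them.

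An ideal $I\subseteq L_A$ is *invariant* if $\eta_L(I)\Gamma=\eta_R(I)\Gamma$. The grading of $L_A$ records rescaling of the coordinate, so this is the same as being homogeneous and invariant under strict isomorphisms. The invariant primes form a subspace $\operatorname{Spec}^{\mathrm{inv}}(L_A)\subseteq\operatorname{Spec}L_A$.

### 2.2 Euler classes and types

Over a field, we say that $(\mathbb G,\varphi)$ has *type* $(B,h)$ if $\ker\varphi=B^\perp$ and $\widehat{\mathbb G}$ has height $h$. The type of a prime $\mathfrak p\subseteq L_A$ is that of the equivariant formal group over its residue field. If $v_{\ell,i}\in L$ is the coefficient of $y^{\ell^i}$ in the $\ell$-series, then

$$B^\perp=\{V\mid e_V\in\mathfrak p\},\qquad h_\ell=\inf\{i\mid v_{\ell,i}\notin\mathfrak p\}.\tag{2.1}$$

In particular, the primes with a given subgroup $B$ correspond to the primes of

$$\Phi^BL=\big(L_A/(e_V\mid V\in B^\perp)\big)[e_V^{-1}\mid V\notin B^\perp].$$

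**Lemma 2.2** (cf. [Gre01, Corollary 6.4], [Str11, Section 8]). *Suppose that $e_V\in k$ is zero for $V\in B^\perp$ and a unit otherwise. Then $\mathbb G\cong\widehat{\mathbb G}\times B^*$, with $\varphi(V)=(0,V|_B)$. Consequently there is an isomorphism of $L$-algebras*

$$\Phi^BL\cong L[(b_0^W)^{\pm1},b_1^W,b_2^W,\dots\mid W\in B^*\text{ non-trivial}].$$

*Proof.* The map $\varphi$ factors through $B^*$. If the points $a,b$ come from different elements of $B^*$, then $R/(y_a,y_b)=k/y(a-b)=0$. By the Chinese remainder theorem, $\mathbb G$ is the disjoint union of the translates of $\widehat{\mathbb G}$ by the elements of $B^*$. So addition $\widehat{\mathbb G}\times B^*\to\mathbb G$ is an isomorphism.

A coordinate on $\widehat{\mathbb G}\times B^*$ consists of a coordinate $y$ on $\widehat{\mathbb G}$ and an invertible series $\sum_i b_i^Wy^i$ on each other component. This gives the presentation. ∎

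Classically, $I_h=(v_{\ell,i}\mid i<h_\ell)$ is the smallest prime of $L$ of height $h$. As in [HM25], we put

$$I_{B,h}=\ker\big(L_A\to\Phi^BL/I_h\Phi^BL\big).$$

By the lemma, $I_h\Phi^BL$ is a prime lying over $I_h$. Therefore *$I_{B,h}$ is the smallest prime of type $(B,h)$*.

## 3 Points of the moduli stack and invariant prime ideals

Here we exhibit $|\mathcal M^A_{FG}|$ both as a quotient and as a subspace of $\operatorname{Spec}L_A$.

The stack $\mathcal M^A_{FG}$ assigns to $k$ the groupoid of $A$-equivariant formal groups over $k$. Its points are such groups over fields, two being identified if they become isomorphic over a common extension. The open subsets of $|\mathcal M^A_{FG}|$ are the sets of points of open substacks.

**Proposition 3.1.** *The map $\pi\colon\operatorname{Spec}L_A\to|\mathcal M^A_{FG}|$ is a topological quotient map. Two primes have the same image if and only if they have the same type.*

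*Proof.* Over a field, a coordinate exists after an extension, so $\pi$ is surjective. The type is invariant under isomorphisms and field extensions. Conversely, by Lemma 2.2 an equivariant formal group with a coordinate over a field is determined up to isomorphism by $B$ and $\widehat{\mathbb G}$. Formal groups of the same height become isomorphic over a common extension [Laz55], so the type determines the point.

Open substacks pull back to open subschemes, so $\pi$ is continuous. Suppose that $\pi^{-1}(U)$ is open. For any equivariant formal group over a ring $k$, consider the locus in $\operatorname{Spec}k$ where its fibre lies in $U$. This locus is open, because openness can be tested after a faithfully flat extension, over which there is a coordinate. Thus $U$ defines an open substack. ∎

**Proposition 3.2.** *The invariant primes of $L_A$ are exactly the $I_{B,h}$, and $\pi$ restricts to a homeomorphism $\operatorname{Spec}^{\mathrm{inv}}(L_A)\to|\mathcal M^A_{FG}|$.*

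*Proof.* Let $\mathfrak p$ be any prime, of type $(B,h)$. We claim that

$$I_{B,h}=\eta_R^{-1}\big(\eta_L(\mathfrak p)\Gamma\big).\tag{3.3}$$

By the universal property of $\Gamma$, the fibre of $\pi$ through $\mathfrak p$ consists of the primes $\eta_R^{-1}(\mathfrak P)$, where $\mathfrak P\subseteq\Gamma$ is a prime with $\eta_L^{-1}(\mathfrak P)=\mathfrak p$. The smallest such $\mathfrak P$ is $\eta_L(\mathfrak p)\Gamma$, since

$$\Gamma/\eta_L(\mathfrak p)\Gamma=(L_A/\mathfrak p)[a_0,a_1,\dots][u_V^{-1}]$$

is a domain containing $L_A/\mathfrak p$. Both sides of (3.3) are therefore the smallest prime in the fibre.

For $\mathfrak p=I_{B,h}$, equation (3.3) gives $\eta_R(\mathfrak p)\Gamma\subseteq\eta_L(\mathfrak p)\Gamma$, and the involution gives equality. Conversely, if $\mathfrak p$ is invariant, then (3.3) gives $\mathfrak p\subseteq I_{B,h}$, and so $\mathfrak p=I_{B,h}$. Hence $\pi$ restricts to a continuous bijection.

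Since $\pi$ is a quotient map, the inverse is continuous provided that $\mathfrak p\mapsto I_{B,h}$ is continuous on $\operatorname{Spec}L_A$. Given $x\in L_A$, write $\eta_R(x)=g/d$, with $g$ a polynomial in the $a_i$ and $d$ a product of elements $u_V$. By (3.3), $x$ lies in $I_{B,h}$ if and only if all coefficients of $g$ lie in $\mathfrak p$. This is a closed condition on $\mathfrak p$. ∎

## 4 Inclusions between prime ideals

We now determine how the type can change under specialization.

**Theorem 4.1.** *There exist primes $\mathfrak p\subseteq\mathfrak q$ of $L_A$ of types $(B,h)$ and $(B',h')$ if and only if $(B,h)\preceq(B',h')$.*

By (3.3), the existence of such primes is equivalent to $I_{B,h}\subseteq I_{B',h'}$. Either condition in the theorem implies $B'\subseteq B$, the first by (2.1). We therefore assume this and set

$$H=B'^{\perp}/B^\perp=(B/B')^*\subseteq B^*.$$

This is a finitely generated group whose torsion subgroup is dual to $\pi_0(B/B')$. Writing $H[\ell]$ for its $\ell$-torsion, the relation $(B,h)\preceq(B',h')$ becomes

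$$\ell^{h_\ell}\cdot|H[\ell]|\ \le\ \ell^{h'_\ell}\qquad\text{for all primes }\ell.\tag{4.2}$$

### 4.1 Proof of inclusions

Assume (4.2). In the first two steps we also assume that $h'$ is finite.

**Step 1: embedding $H$ into a formal group.** Choose a formal group law $F$ over a complete discrete valuation ring $O$ with generic height $h$ and special height $h'$, as follows. If $h'=0$, take the additive law over $\mathbb Q[[z]]$. Otherwise let $n'=h'_p>0$ and $n=h_p\le n'$. Put $O=\mathbb Z_p$ if $n=0$ and $O=\mathbb F_p[[z]]$ if $n>0$. Take the $p$-typical law with $v_{n'}=1$, with $v_n=z$ if $0<n<n'$, and with all other polynomial generators zero.

Let $M$ be the set of elements of positive valuation in an algebraic closure of $\operatorname{Frac}O$. It is a group under $F$. By Weierstrass preparation, for each $a\in M$ the series $[\ell]_F(t)-a$ has exactly $\ell^{h'_\ell}$ zeros in $M$, counted with multiplicity. In particular, $M$ is divisible.

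The series $[\ell]_F(t)$ is invariant under translation by $M[\ell]$. Each of its zeros thus has the same multiplicity as the origin, namely $\ell^{h_\ell}$. Hence $|M[\ell]|=\ell^{h'_\ell-h_\ell}$, and

$$M\cong\mathbb Q^{(J)}\oplus\bigoplus_\ell(\mathbb Z/\ell^\infty)^{h'_\ell-h_\ell}.$$

The set $J$ is infinite because $M$ is uncountable. By (4.2), $H$ embeds into $M$. As $H$ is finitely generated, we may regard it as a subgroup of $(\mathfrak m,+_F)$, where $(k,\mathfrak m)$ is the valuation ring of a finite extension of $\operatorname{Frac}O$.

**Step 2: constructing an equivariant formal group.** Let $g$ run through the finite products $\prod_i(t-a_i)$ with $a_i\in H$, and put

$$\mathbb G_0=\operatorname{colim}_g\operatorname{Spec}k[t]/(g).$$

By Weierstrass division, $k[t]/(g)=k[[t]]/(g)$, and likewise in several variables. Since $F(s,t)-F(a,b)\in(s-a,t-b)$, we have

$$\prod_{i,j}\big(F(s,t)-F(a_i,a_j)\big)\in\big(g(s),g(t)\big).$$

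So $F$ defines an addition on $\mathbb G_0$. Its inverse series $\iota$ defines an inversion, because $\iota(t)-\iota(a)\in(t-a)$. Thus $\mathbb G_0$ is a commutative group in formal $k$-schemes, with $H\subseteq\mathbb G_0(k)$.

Passing to the limit over $g'$ in the exact sequences

$$0\to k[t]/(g')\xrightarrow{\ g\ }k[t]/(gg')\to k[t]/(g)\to0$$

shows that each $g$ is a non-zero divisor in $\mathcal O_{\mathbb G_0}$, with quotient $k[t]/(g)$. Hence $t$ is a coordinate, and products of the ideals of the points of $H$ define the topology.

Now form the pushout of groups

$$\mathbb G=(\mathbb G_0\times B^*)/\{(a,-a)\mid a\in H\},\qquad\varphi(V)=[0,V|_B].$$

As a formal scheme, $\mathbb G$ is a disjoint union of translates of $\mathbb G_0$, indexed by $B^*/H$. It is therefore an $A$-equivariant formal group, with the coordinate that equals $t$ on $\mathbb G_0$ and $1$ on the other translates.

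Its underlying formal group law is $F$. The Euler class $e_V$ is the element $V|_B\in H\subseteq\mathfrak m$ if $V\in B'^\perp$, and is $1$ otherwise. By (2.1), the preimages of $0\subseteq\mathfrak m$ under the classifying map $L_A\to k$ have types $(B,h)$ and $(B',h')$.

**Step 3: infinite height.** Suppose that $h'_p=\infty$, and let $r=\operatorname{rk}_p\pi_0(B/B')$. For $m\in\mathbb N$, replacing $h_p$ by $\min(h_p,m)$ and $h'_p$ by $m+r$ preserves (4.2). The finite case provides primes $\mathfrak p_m\subseteq\mathfrak q_m$ of these modified types.

Choose a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. Put

$$\mathfrak p=\big\{x\in L_A\ \big|\ \{m\mid x\in\mathfrak p_m\}\in\mathcal U\big\},$$

and define $\mathfrak q$ in the same way. Then $\mathfrak p\subseteq\mathfrak q$ are primes, and by (2.1) their types are $(B,h)$ and $(B',h')$. ∎

### 4.2 Proof of non-inclusions

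Let $\mathfrak p\subseteq\mathfrak q$ have types $(B,h)$ and $(B',h')$. Let $(\mathbb G=\operatorname{Spf}R,\varphi,y)$ be the equivariant formal group over the domain $k=L_A/\mathfrak p$. Then $\varphi$ embeds $H$ into $\mathbb G(k)$.

Fix a prime $\ell$ and a positive integer $m\le\ell^{h_\ell}$. The function $g=y\circ[\ell]\in R$ restricts to the $\ell$-series on $\widehat{\mathbb G}$, so it vanishes in $R/y^m=k[y]/y^m$. It is also invariant under translation by $H[\ell]$. Hence $y_a^m$ divides $g$ for every $a\in H[\ell]$.

Each $y_a$ is a non-zero divisor generating a prime ideal, since $R/y_a=k$. It does not divide $y_b$ for $b\neq a$, since $y_b(a)=y(a-b)\ne0$. It follows that

$$\prod_{a\in H[\ell]}y_a^m\quad\text{divides}\quad g.$$

Now apply the map $R\to k[[y]]\to(L_A/\mathfrak q)[[y]]$. For $a=\varphi(V)$ with $V\in B'^\perp$, the constant term of $y_a$ is $e_{V^{-1}}$, which lies in $\mathfrak q$. So the $\ell$-series over $L_A/\mathfrak q$ vanishes to order at least $m\cdot|H[\ell]|$. Its order is $\ell^{h'_\ell}$. As $m\le\ell^{h_\ell}$ was arbitrary, this proves (4.2), including the case $h_\ell=\infty$, and completes the proof of Theorem 4.1. ∎

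## 5 Comparison with $A$-spectra

We first construct the homeomorphism and then show that $MU_A$-homology induces it.

### 5.1 The Zariski topology and the Balmer topology

The Balmer spectrum consists of the prime thick tensor ideals $P$. The sets $\operatorname{supp}X=\{P\mid X\notin P\}$ form a basis of closed sets and have quasi-compact complements. The closure of $P$ consists of the primes contained in $P$. See [Bal05, Section 2] for these facts. We use the following topological input.

**Theorem 5.1** ([BGH20, Theorems 1.1 and 1.4], building on [BS17, BHN+19]). *Every prime of $\mathrm{Sp}_A^c$ is $P_{B,h}$ for a unique type $(B,h)$. Moreover, $P_{B',h'}\subseteq P_{B,h}$ if and only if $(B,h)\preceq(B',h')$.*

The cited statements are $p$-local, with the chromatic index shifted by one. The integral form follows as in [BS17, Section 6]. Moore spectra at different primes have trivial smash product, so each Balmer prime contains $S/\ell$ for all $\ell$ other than some $p$. That prime, and all primes containing it, then come from the $p$-local category.

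Both $\operatorname{Spec}L_A$ and $\operatorname{Spec}(\mathrm{Sp}_A^c)$ are spectral spaces. The *constructible topology* of a spectral space is generated by the quasi-compact opens and their complements. It is compact Hausdorff. A subset is closed in the original topology if and only if it is closed in the constructible topology and stable under specialization ([Hoc69], [Stacks, Tags 0901 and 0903]).

**Theorem 5.2.** *The map*

$$f\colon\operatorname{Spec}L_A\to\operatorname{Spec}(\mathrm{Sp}_A^c)$$

*sending a prime of type $(B,h)$ to $P_{B,h}$ is a topological quotient map. It induces homeomorphisms $\operatorname{Spec}^{\mathrm{inv}}(L_A)\cong|\mathcal M^A_{FG}|\cong\operatorname{Spec}(\mathrm{Sp}_A^c)$.*

*Proof.* We first show that $f$ is continuous for the constructible topologies. For $V\in A^*$, let $S(V)$ be the unit circle of $V$. For a prime $p$ and $1\le n<\infty$, let $F_{p,n}$ be a finite $p$-torsion spectrum of chromatic type $n$ [Mit85], with trivial action. Then

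$$\operatorname{supp}S(V)_+=\{P_{B,h}\mid V\in B^\perp\},\qquad\operatorname{supp}F_{p,n}=\{P_{B,h}\mid h_p\ge n\}.$$

These sets are open and closed in the constructible topology, and they separate points. Together with their complements they generate a Hausdorff topology coarser than the constructible one. The latter is compact, so the two agree. By (2.1), the preimages of these sets under $f$ are the vanishing loci of the finitely generated ideals $(e_V)$ and $(v_{p,0},\dots,v_{p,n-1})$, which are constructible. This proves the continuity.

Thus $f$ is a continuous surjection of compact Hausdorff spaces for the constructible topologies. So a subset $Z$ of the target is constructibly closed if and only if $f^{-1}(Z)$ is.

By Theorems 4.1 and 5.1, the specializations in the target are exactly the images of specializations in the source. So $Z$ is stable under specialization if and only if $f^{-1}(Z)$ is.

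Together, these statements say that $Z$ is closed if and only if $f^{-1}(Z)$ is closed. Finally, $f$ has the same fibres as the quotient map $\pi$ of Proposition 3.1. This gives the second homeomorphism, and the first is Proposition 3.2. ∎

### 5.2 The support of $MU_A$-homology

We need two facts about bordism.

**(a)** There is an isomorphism $L_A\cong\pi_*^AMU_A$, natural in $A$ and preserving Euler classes [Hau22, Theorem A]. Restriction to a closed subgroup $C$ is the quotient by the $e_V$ with $V\in C^\perp$ [Hau22, Corollary 2.8], and passing to geometric fixed points inverts the remaining Euler classes [tD70]. Hence $\Phi^CMU_A$ is an $MU$-algebra with coefficient ring $\Phi^CL$.

**(b)** If $Y$ is a finite non-equivariant spectrum and $\mathfrak r\subseteq L$ is a prime of height $h$, then $(MU_*Y)_{\mathfrak r}\ne0$ if and only if $K(h)_*Y\neq0$.

Statement (b) is classical. By [Lan73], $MU_*Y$ has a finite filtration whose quotients are shifts of modules $L/I_{h'}$ with $h'$ finite. Suppose that $h$ vanishes away from $p$. If $h_p=n<\infty$, the filtration shows that $(MU_*Y)_{\mathfrak r}\neq0$ is equivalent to $v_n^{-1}BP_*Y\ne0$, and [Rav84, Theorems 2.1 and 2.11] apply. If $h_p=\infty$, both conditions say that $Y_{(p)}\neq0$.

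For an invariant prime $\mathfrak p$, let $(MU_A)_{\mathfrak p}$ be the $A$-spectrum obtained by inverting the homogeneous elements outside $\mathfrak p$. A graded module vanishes after this localization exactly when it vanishes after ordinary localization at $\mathfrak p$, because annihilators of homogeneous elements are homogeneous.

Let $(\underline{MU}_A)_*X$ be the Mackey functor $C\mapsto\pi_*^C(MU_A\wedge X)$. Following [HM25], its *support* is the set of invariant primes $\mathfrak p$ at which its localization is non-zero. Equivalently, it is the set of $\mathfrak p$ with $(MU_A)_{\mathfrak p}\wedge X\ne0$.

**Theorem 5.3.** *For a compact $A$-spectrum $X$ and an invariant prime $\mathfrak p$, we have $(MU_A)_{\mathfrak p}\wedge X\neq0$ if and only if $f(\mathfrak p)\in\operatorname{supp}X$.*

*Proof.* By Lemma 2.2, $\Phi^CL$ is flat over $L$. So (a) gives

$$N_C:=\pi_*\Phi^C(MU_A\wedge X)\cong\Phi^CL\otimes_LMU_*\Phi^CX .$$

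Geometric fixed points commute with colimits and jointly detect zero objects. Hence $(MU_A)_{\mathfrak p}\wedge X\ne0$ if and only if $(N_C)_{\mathfrak p}\neq0$ for some $C$.

The primes of the ring $(\Phi^CL)_{\mathfrak p}$ correspond to the primes $\mathfrak q\subseteq\mathfrak p$ of $L_A$ whose subgroup is $C$. Thus $(N_C)_{\mathfrak p}\neq0$ if and only if $(N_C)_{\mathfrak q}\neq0$ for one such $\mathfrak q$.

Let $\mathfrak r\subseteq L$ be the preimage of such a $\mathfrak q$. The map $L_{\mathfrak r}\to(\Phi^CL)_{\mathfrak q}$ is flat and local, hence faithfully flat. Using (b), we obtain

$$(N_C)_{\mathfrak q}\ne0\iff(MU_*\Phi^CX)_{\mathfrak r}\ne0\iff f(\mathfrak q)\in\operatorname{supp}X .$$

So $(MU_A)_{\mathfrak p}\wedge X\ne0$ if and only if $\mathfrak p$ contains a prime belonging to $f^{-1}(\operatorname{supp}X)$. This set is closed by Theorem 5.2, so the condition holds exactly when $\mathfrak p$ itself belongs to it. ∎

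The homeomorphism of Theorem 5.2 therefore carries the support of $(\underline{MU}_A)_*X$ to $\operatorname{supp}X$ for every compact $X$. By the universal property of the Balmer spectrum [Bal05, Theorem 3.2], the former is a universal support theory, and the homeomorphism is the map it induces. This proves Theorems 1.1 and 1.2.

**Remark 5.4.** The $p$-local homeomorphism is obtained by restricting to the subspaces on which $h_\ell=0$ for all $\ell\ne p$. The proof of Theorem 5.3 applies unchanged to compact $p$-local $A$-spectra.

**Remark 5.5.** The support can also be defined by fibres instead of localizations, that is, in terms of sheaves on the stack. If $\mathfrak p=I_{B,h}$ is outside the support, then all fibres at $\mathfrak p$ vanish. If it is in the support, then the fibre of $\pi^B_*(MU_A\wedge X)$ at $\mathfrak p$ is $\operatorname{Frac}(L_A/\mathfrak p)\otimes_LMU_*\Phi^BX$. This is non-zero by (b) and Nakayama's lemma, since $MU_*\Phi^BX$ is finitely generated over $L$.

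## References

[Bal05] P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. Reine Angew. Math. 588 (2005).

[BBG23] S. Balchin, T. Barthel and J. P. C. Greenlees, *Prismatic decompositions and rational G-spectra*, preprint (2023).

[BC25] M. Behrens and J. Carlisle, *Periodic phenomena in equivariant stable homotopy theory*, Quart. J. Math. 76 (2025).

[BGH20] T. Barthel, J. P. C. Greenlees and M. Hausmann, *On the Balmer spectrum for compact Lie groups*, Compos. Math. 156 (2020).

[BHLM26] R. Burklund, M. Hausmann, I. Levy and L. Meier, *Periodicity in G-spectra*, arXiv:2612.04707.

[BHN+19] T. Barthel, M. Hausmann, N. Naumann, T. Nikolaus, J. Noel and N. Stapleton, *The Balmer spectrum of the equivariant homotopy category of a finite abelian group*, Invent. Math. 216 (2019).

[BS17] P. Balmer and B. Sanders, *The spectrum of the equivariant stable homotopy category of a finite group*, Invent. Math. 208 (2017).

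[CGK00] M. Cole, J. P. C. Greenlees and I. Kriz, *Equivariant formal group laws*, Proc. London Math. Soc. 81 (2000).

[Dri74] V. G. Drinfeld, *Elliptic modules*, Mat. Sb. 94 (1974).

[Gre01] J. P. C. Greenlees, *Equivariant formal group laws and complex oriented cohomology theories*, Homology Homotopy Appl. 3 (2001).

[Hau22] M. Hausmann, *Global group laws and equivariant bordism rings*, Ann. of Math. 195 (2022).

[HKR00] M. J. Hopkins, N. J. Kuhn and D. C. Ravenel, *Generalized group characters and complex oriented cohomology theories*, J. Amer. Math. Soc. 13 (2000).

[HM25] M. Hausmann and L. Meier, *Invariant prime ideals in equivariant Lazard rings*, Geom. Topol. 29 (2025), 3813–3871.

[Hoc69] M. Hochster, *Prime ideal structure in commutative rings*, Trans. Amer. Math. Soc. 142 (1969).

[HS98] M. J. Hopkins and J. H. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998).

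[Lan73] P. S. Landweber, *Associated prime ideals and Hopf algebras*, J. Pure Appl. Algebra 3 (1973).

[Laz55] M. Lazard, *Sur les groupes de Lie formels à un paramètre*, Bull. Soc. Math. France 83 (1955).

[Mit85] S. A. Mitchell, *Finite complexes with A(n)-free cohomology*, Topology 24 (1985).

[Qui69] D. Quillen, *On the formal group laws of unoriented and complex cobordism theory*, Bull. Amer. Math. Soc. 75 (1969).

[Rav84] D. C. Ravenel, *Localization with respect to certain periodic homology theories*, Amer. J. Math. 106 (1984).

[Stacks] The Stacks Project Authors, *The Stacks Project*.

[Str11] N. P. Strickland, *Multicurves and equivariant cohomology*, Mem. Amer. Math. Soc. 213 (2011).

[tD70] T. tom Dieck, *Bordism of G-manifolds and integrality theorems*, Topology 9 (1970).
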